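# The Residue Defect of Multisymplectic Observable Reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blacker, Miti and Ryvkin embedded the reduced $L_\infty$-algebra of observables of a premultisymplectic manifold $(M,\omega)$ in the observables of the reduced space, and left open the determination of the cokernel, the residue defect. We prove that the defect vanishes for all regular reductions of $(M,\omega)$ if and only if $\omega$ is a symplectic form or a volume form. For nondegenerate $\omega$, the same criterion governs the levels of the moment map of any free and proper Hamiltonian action. We construct circle reductions with infinite-dimensional defect in every remaining degree and dimension. Finally, we compute the reduced observables of multicotangent bundles and multiphase spaces for arbitrary lifted Lie algebra actions.

## 1 Introduction

The Marsden–Weinstein–Meyer theorem [MW, Me] can be read as a statement about states or about observables. In symplectic geometry the two readings agree: reducing the Poisson algebra gives the Poisson algebra of the reduced manifold.

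For a closed $(n+1)$-form $\omega$, the observables form an $L_\infty$-algebra $\mathrm{Ham}_\infty(M,\omega)$ [R, CFRZ]. Blacker [B] reduced the manifold, and Blacker, Miti and Ryvkin [BMR] reduced the observables. The main theorem of [BMR] compares the two constructions by means of an inclusion
$$\bar r_N\colon \mathrm{Ham}_\infty(M,\omega)_N\hookrightarrow \mathrm{Ham}_\infty(M_N,\omega_N).$$
Its cokernel is called the *residue defect*. It is shown there to vanish for Marsden–Weinstein quotients, while its determination for $n>1$ is left open. So is the computation of the reduced observables of multiphase spaces.

Miti and Ryvkin [MR] have since rederived the scheme from constraint triples and discussed the defect in that language. Djounvouna [D] has extended reduction to relative multisymplectic structures. To our knowledge, the criterion and the computations below are new. We claim no priority for the mere possibility of a nonzero defect.

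### Summary and results

Our main result says exactly when the theorem of [BMR] can be upgraded to an isomorphism.

**Theorem 3.7.** *Let $(M,\omega)$ be a connected pre-$n$-plectic manifold with $\dim M\ge n$. Then $\bar r_N$ is an isomorphism for every regular reduction if and only if $\omega$ is a symplectic form or a volume form. If $\omega$ is nondegenerate, it suffices to test the regular levels of one moment map, for any proper action of positive dimension with a free orbit.*

The necessity is a rigidity statement. The automorphisms of powers of symplectic forms are transitive on finite configurations of points [RW, Section 5.1], so transitivity alone cannot prove it. We use curves and surfaces instead of points, together with an ellipticity argument.

We next show that the defect is not determined by the reduced space. The following is a consequence of Theorem 4.3.

**Corollary 4.4.** *Let $n\ge2$. Every pre-$n$-plectic manifold $(B,\sigma)$ of dimension at least $n-1$ is the zero-level reduction of two free $n$-plectic Hamiltonian circle spaces, with defects $0$ and $\mathfrak X_{\rm ham}(B,\sigma)$ respectively. In every dimension $m\ge n+3$ there is such a circle space with nondegenerate reduced form and infinite-dimensional defect.*

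For multicotangent bundles and multiphase spaces over a manifold $E$, Theorem 4.7 describes the zero-level reduced $L_\infty$-algebra in terms of vector fields and basic forms on $E$. No regularity is required of the action. Theorem 4.8 then gives the defect for a free and proper action, with quotient $Q=E/G$:

| phase space | $\dim Q<n$ | $\dim Q=n$ | $\dim Q=n+1$ | $\dim Q\ge n+2$ |
|---|---|---|---|---|
| $\Lambda^nT^*E$ | $0$ | infinite-dimensional | $0$ | $0$ |
| $\Lambda^n_1T^*E$, vertical action | does not occur | infinite-dimensional | $\mathfrak X(Q)/\mathfrak X_{\rm proj}(Q)$ | $0$ |

Section 2 recalls the reduction scheme, Section 3 proves the main theorem, and Section 4 contains the constructions and computations. Section 5 records what remains open.

### Notation and conventions

Manifolds are smooth and second countable, and Lie algebras are finite-dimensional. Submanifolds are embedded. Their components may have different dimensions; we need this only in the exceptional case of Lemma 3.5. We write $\underline\xi$ for the fundamental field of $\xi\in\mathfrak g$, and abbreviate $\iota_\xi=\iota_{\underline\xi}$ and $\mathcal L_\xi=\mathcal L_{\underline\xi}$. Signs follow [BMR]. Pullbacks along the projections of a product are suppressed.

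## 2 Review of multisymplectic reduction

This section collects the definitions and results of [BMR] that we use.

### 2.1 Observables and their reduction

A *pre-$n$-plectic* form is a closed form $\omega\in\Omega^{n+1}(M)$, $n\ge1$. It is *$n$-plectic* if $\omega^\flat\colon TM\to\Lambda^nT^*M$, $v\mapsto\iota_v\omega$, is injective.

In degree $0$, the $L_\infty$-algebra $\mathrm{Ham}_\infty(M,\omega)$ consists of the *Hamiltonian pairs* $(v,\alpha)\in\mathfrak X(M)\oplus\Omega^{n-1}(M)$, defined by $d\alpha=-\iota_v\omega$. The fields $v$ that occur form $\mathfrak X_{\rm ham}(M,\omega)$. In degree $i<0$ it is $\Omega^{n-1+i}(M)$. The unary bracket is $d$, read as $\gamma\mapsto(0,d\gamma)$ in degree $-1$. The other brackets are nonzero only on pairs $(v_i,\alpha_i)$, where
$$l_2=([v_1,v_2],\iota_{v_2}\iota_{v_1}\omega),\qquad l_k=\varsigma(k)\,\iota_{v_k}\cdots\iota_{v_1}\omega\quad(k\ge3),\qquad \varsigma(k)=-(-1)^{k(k+1)/2}.$$

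Let $N\subseteq M$ be a subset. A vector field is *tangent to $N$* if it preserves the ideal of functions vanishing on $N$. This holds if its local flow preserves $N$. Let $I_{\mathfrak X}(N)$ be the space of vector fields vanishing at the points of $N$. Let $I_\Omega(N)$ be the space of forms $\alpha$ such that $\alpha(u_1,\dots,u_k)$ vanishes on $N$ whenever the $u_i$ are tangent to $N$. It is closed under $d$ and under contraction with fields tangent to $N$.

Suppose that $\mathfrak g$ acts by fields tangent to $N$, and let $\mathfrak X_{\mathfrak g}(M)$ be the $C^\infty(M)$-module they generate.

- A form $\alpha$ is *reducible* if $\iota_\xi\alpha,\mathcal L_\xi\alpha\in I_\Omega(N)$ for all $\xi$.
- A field $v$ is *reducible* if it is tangent to $N$ and $[v,\underline\xi]\in\mathfrak X_{\mathfrak g}(M)+I_{\mathfrak X}(N)$ for all $\xi$.

The reducible forms modulo $I_\Omega(N)$ form a complex $\Omega(M)_N$.

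If $\omega$ is reducible, the observables with reducible components form an $L_\infty$-subalgebra $\mathrm{Ham}_\infty(M,\omega)_{[N]}$. Those whose form lies in $I_\Omega(N)$ and whose field lies in $\mathfrak X_{\mathfrak g}(M)+I_{\mathfrak X}(N)$ form the *vanishing ideal*. The quotient is the *reduction* $\mathrm{Ham}_\infty(M,\omega)_N$.

### 2.2 The residue defect

**Definition 2.1.** A *regular datum* $(G,N)$ consists of a connected Lie group $G$ acting on $M$ and a closed invariant submanifold $j\colon N\hookrightarrow M$, such that the action on $N$ is free and proper and $j^*\omega$ is basic. We write $\pi\colon N\to M_N=N/G$ and $j^*\omega=\pi^*\omega_N$.

For a regular datum, $\alpha$ is reducible exactly when $j^*\alpha=\pi^*\alpha_N$ for some $\alpha_N$. Likewise, $v$ is reducible exactly when it is tangent to $N$ and $v|_N$ projects to a field $v_N$. Every form and every vector field on $M_N$ arises in this way.

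**Theorem 2.2** ([BMR]). *For a regular datum, $(v,\alpha)\mapsto(v_N,\alpha_N)$ and $\gamma\mapsto\gamma_N$ define a strict $L_\infty$-morphism*
$$r_N\colon\mathrm{Ham}_\infty(M,\omega)_{[N]}\to\mathrm{Ham}_\infty(M_N,\omega_N)$$
*whose kernel is the vanishing ideal. It is surjective in negative degrees.*

The *residue defect* is $\operatorname{coker}r_N$. It lies in degree $0$, and it vanishes exactly when the induced inclusion $\bar r_N$ is an isomorphism.

A *moment map* for an action of $G$ preserving $\omega$ is an equivariant form $\mu\in\Omega^{n-1}(M,\mathfrak g^*)$ with $d\mu_\xi=-\iota_\xi\omega$. A *level* is a closed form $\phi\in\Omega^{n-1}(M,\mathfrak g^*)$. Its isotropy group $G_\phi$ preserves $\mu^{-1}(\phi)=\{x\mid\mu_x=\phi_x\}$. We call $\phi$ *regular* if $(G_\phi,\mu^{-1}(\phi))$ is a regular datum, and then use the subscript $\phi$ in place of $N$.

## 3 Vanishing of the residue defect

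In this section we prove the main theorem. Throughout, $m=\dim M$.

### 3.1 Extension of Hamiltonian pairs

**Lemma 3.1.** *Let $j\colon N\hookrightarrow M$ be a closed submanifold, and let $\beta\in\Omega^k(N)$ and $\eta\in\Omega^{k+1}(M)$ satisfy $j^*\eta=d\beta$. Then there is $\alpha\in\Omega^k(M)$ with $j^*\alpha=\beta$ and $d\alpha=\eta$ at every point of $N$.*

*Proof.* Subtracting an arbitrary extension of $\beta$, we may assume $\beta=0$. In a chart where $N=\{y=0\}$, we then have $\eta=\sum dy_i\wedge\gamma_i$ at the points of $N$. The local solution $\sum y_i\gamma_i$ vanishes at those points. Hence the local solutions can be glued by a partition of unity without changing their differentials at $N$. ∎

**Proposition 3.2.** *If $\omega^\flat$ is surjective, then the defect vanishes for every regular datum.*

*Proof.* Let $(w,\beta)$ be a Hamiltonian pair on $M_N$, and let $v'$ be reducible with $v'_N=w$. Since $j^*(-\iota_{v'}\omega)=d\pi^*\beta$, Lemma 3.1 gives $\alpha$ with $j^*\alpha=\pi^*\beta$ such that $d\alpha+\iota_{v'}\omega$ vanishes at the points of $N$. Choose a right inverse $R$ of the bundle map $\omega^\flat$ and put
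$$v=v'-R(d\alpha+\iota_{v'}\omega).$$
Then $\iota_v\omega=-d\alpha$ and $v|_N=v'|_N$. Thus $(v,\alpha)$ is reducible and maps to $(w,\beta)$. ∎

This covers symplectic forms, volume forms, and the trivial case $m<n$. The submanifold $N$ need not be a level set.

### 3.2 Flexible submanifolds

**Definition 3.3.** A compact submanifold $S\subseteq M$ is *flexible* if every vector field on $S$ extends to some $v\in\mathfrak X(M)$ with $\mathcal L_v\omega=0$.

Suppose $G$ is trivial and all components of $N$ have dimension at most $n$. Then $\omega_N=0$, so $(w,0)$ is a Hamiltonian pair for every $w\in\mathfrak X(N)$. If the defect vanishes, every compact component of $N$ is therefore flexible.

**Proposition 3.4.** *Let $p\in M$ with $\omega_p\ne0$. Suppose that every germ of a curve at $p$ is the germ of a flexible submanifold. If $n\ge3$, suppose the same for germs of surfaces. Then $\omega_p$ is nondegenerate, and either $n=1$ or $m=n+1$.*

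*Proof.* Choose coordinates centred at $p$ with values in $V=T_pM$. Let $\mathfrak h\subseteq\mathfrak{gl}(V)$ be the stabilizer of $\omega_p$. Put $e=1$ if $n\le2$, and $e=2$ otherwise.

*Step 1: for independent $u_1,\dots,u_e\in V$ and arbitrary $a_1,\dots,a_e\in V$, some $A\in\mathfrak h$ satisfies $Au_i=a_i$.* Consider the germ
$$\Phi_a(t)=t_1u_1+\tfrac12t_1^2a_1+t_2u_2+t_1t_2a_2,$$
where the last two terms are omitted if $e=1$. Flexibility gives a field $v_a$ preserving $\omega$ with $v_a\circ\Phi_a=\partial_{t_1}\Phi_a$ near $0$. Thus $v_a(p)=u_1$ and $Dv_a(p)u_i=a_i$. The difference $v_a-v_0$ vanishes at $p$ and preserves $\omega$, so its linearization is the required $A$.

In particular $\mathfrak hu=V$ for every $u\ne0$. The proper invariant subspace $\ker\omega_p$ is therefore zero. This settles $n=1$, and from now on $n\ge2$.

*Step 2: there are nonzero $u\in V$ and $\lambda\in V^*$ with $\lambda\wedge\iota_u\omega_p=0$.* Suppose not. Then the first-order operator $Pv=d\iota_v\omega$ has injective principal symbol at $p$, and hence on a neighbourhood $U$ of $p$. Thus $P^*P$ is elliptic on $U$.

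Choose a compact neighbourhood $C\subseteq U$ of $p$, a flexible curve $S$ through $p$, and a compact arc $J\subseteq S$ in the interior of $C$. Interior elliptic estimates [T, Chapter 5] and the Sobolev embedding give constants $c_k$ with
$$\|v\|_{C^k(J)}\le c_k\sup_C|v|\qquad\text{whenever }Pv=0.$$
The solutions of $Pv=0$ tangent to $S$ form a Fréchet space, and restriction maps it continuously onto $\mathfrak X(S)$. By the open mapping theorem there are $k$ and $c$ such that every $w\in\mathfrak X(S)$ has such an extension with $\sup_C|v|\le c\|w\|_{C^k(S)}$. Consequently
$$\|w\|_{C^{k+1}(J)}\le c\,c_{k+1}\|w\|_{C^k(S)}\qquad\text{for all }w\in\mathfrak X(S).$$
This fails for $w=\sin(\nu t)\partial_t$ as $\nu\to\infty$.

*Step 3: the case $n\ge3$.* Take $u$ from Step 2 and put $\tau=\iota_u\omega_p\ne0$. The space $\Xi=\{\lambda\mid\lambda\wedge\tau=0\}$ is nonzero, so its annihilator $V'\subseteq V$ is a proper subspace. The subalgebra $\mathfrak h_u=\{A\in\mathfrak h\mid Au=0\}$ annihilates $\tau$, so it preserves $\Xi$ and $V'$.

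If $V'$ contained some $u'\notin\mathbb Ru$, Step 1 would give $V=\mathfrak h_uu'\subseteq V'$. Hence $\dim\Xi\ge m-1$. A nonzero $n$-form is divisible by at most $n$ independent covectors, so $m\le n+1$. Equality holds because $\omega_p\neq0$.

*Step 4: the case $n=2$.* The connected group with Lie algebra $\mathfrak h$ has open orbits in the connected set $V\setminus0$, so it is transitive there. By Step 2, $\iota_x\omega_p$ is decomposable for one, and hence for every, $x\neq0$. Polarization gives $\iota_x\omega_p\wedge\iota_{x'}\omega_p=0$ for all $x,x'$.

Choose $e_1,e_2,e_3$ with $\omega_p(e_1,e_2,e_3)=1$. Then $W=\{y\mid\omega_p(y,e_i,e_j)=0\ \forall i,j\}$ is a complement of their span. Evaluating $\iota_{e_1}\omega_p\wedge\iota_x\omega_p$ on $(e_2,e_3,y,y')$, with $y,y'\in W$, gives
$$\omega_p(x,y,y')+\omega_p(e_1,y,y')\,\omega_p(x,e_2,e_3)=0.$$
Taking $x=e_1$ shows that $\omega_p(e_1,y,y')=0$. Hence $\omega_p(x,y,y')=0$ for all $x$. So $W\subseteq\ker\omega_p=0$ and $m=3$. ∎

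The role of the rank-one symmetry $\lambda\otimes u$ is borrowed from Cartan's classification of irreducible linear Lie algebras of infinite type; see [KN]. The proof does not use that classification.

### 3.3 Prescribing level sets

We now realize the test submanifolds of Proposition 3.4 inside level sets. Fix $\mathfrak g\ne0$ and $\mu\in\Omega^{n-1}(M,\mathfrak g^*)$, and assume $n\ge2$ and $m\ge n+2$.

**Lemma 3.5.** *Let $S$ be a compact submanifold on which $\mu$ pulls back to an exact form. Then there is an exact $\phi$ such that $\mu^{-1}(\phi)$ is the disjoint union of $S$ and a closed discrete subset of $M$. The discrete part is empty unless $n=2$ and $\dim\mathfrak g=1$.*

*Proof.* By Lemma 3.1 there is $\gamma$ such that $\mu-d\gamma$ vanishes at the points of $S$. Choose a smooth function $\rho\ge0$ with zero set $S$ which, near $S$, is the squared Riemannian distance to $S$. For $\gamma'\in\Omega^{n-2}(M,\mathfrak g^*)$ put $\phi=d\gamma+d(\rho\gamma')$. Then $S\subseteq\mu^{-1}(\phi)$.

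At $x\notin S$, the value of $d(\rho\gamma')$ is a surjective linear function of the $1$-jet of $\gamma'$. Apply Thom's jet transversality theorem [GG, Chapter II]. For a dense set of $\gamma'$, the set $\mu^{-1}(\phi)\setminus S$ is a possibly empty submanifold of codimension $\binom m{n-1}\dim\mathfrak g$. This number exceeds $m$ unless $n=2$ and $\dim\mathfrak g=1$, when it equals $m$.

In that case $\gamma'$ is a function, and we choose it large on $S$, which is an open condition. The derivative of $\mu-\phi$ in a normal direction $u$ is $D(\mu-d\gamma)(u)-2\gamma'\langle u,\cdot\rangle$, which is then nonzero for $u\ne0$. So the isolated zeros do not accumulate at $S$. ∎

For $n=2$ we also need circles with vanishing periods. We obtain them by the corrugation device of convex integration [G].

**Lemma 3.6.** *Let $n=2$, and suppose that $\xi\mapsto(d\mu_\xi)_p$ is injective. Then every germ of a curve at $p$ is the germ of a circle $S$ with $\int_S\mu=0$, lying in any prescribed neighbourhood of $p$.*

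*Proof.* Work in a coordinate ball $U$ around $p$. Choose constant vectors $e_i,e_i'$ such that the elements $d\mu_p(e_i,e_i')$ form a basis of $\mathfrak g^*$. Shrink $U$ so that any weighted averages of the functions $d\mu(e_i,e_i')$ over $U$ still form a basis.

Take an embedded circle $c$ in $U$ with the given germ which contains disjoint straight segments away from $p$, the $i$th having direction outside $\operatorname{span}(e_i,e_i')$. Let $\rho_i$ be a bump function supported in the interior of the $i$th segment, with $\int\rho_i^2\,dt=2$. For $s\in\mathbb R^{\dim\mathfrak g}$ put
$$c_{s,\nu}=c+\delta,\qquad\delta(t)=\nu^{-1/2}\sum_i\rho_i(t)\bigl(\cos(\nu t)e_i+s_i\sin(\nu t)e_i'\bigr).$$
For bounded $s$ and large $\nu$ this is an embedding in $U$, because it is uniformly close to $c$ and is a graph over each segment.

We have $\delta=O(\nu^{-1/2})$, $\dot\delta=O(\nu^{1/2})$ and $\delta\wedge\dot\delta=\sum s_i\rho_i^2\,e_i\wedge e_i'$. Stokes' theorem on the cylinder $c+\tau\delta$, $0\le\tau\le1$, therefore gives
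$$\int c_{s,\nu}^*\mu=\int c^*\mu+\sum_i\frac{s_i}2\int\rho_i^2\,d\mu_{c(t)}(e_i,e_i')\,dt+O(\nu^{-1/2}),$$
uniformly for bounded $s$. The main term is an invertible affine function of $s$. By Brouwer's theorem, the left side has a zero in a fixed ball once $\nu$ is large. ∎

### 3.4 The vanishing criterion

**Theorem 3.7.** *For a connected pre-$n$-plectic manifold $(M,\omega)$ of dimension $m\ge n$, the following are equivalent:*

1. *$\omega$ is a symplectic form or a volume form;*
2. *$\bar r_N$ is an isomorphism for every regular datum;*
3. *$\bar r_N$ is an isomorphism whenever $G$ is trivial and $N$ is a sphere of dimension $1$, $2$ or $n-1$.*

*Suppose further that $\omega$ is nondegenerate, and that $\mu$ is a moment map for a proper action of a Lie group $G$ of positive dimension with at least one free orbit. Then these conditions are also equivalent to:*

4. *$\bar r_\phi$ is an isomorphism at every regular level $\phi$ of $\mu$.*

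*Proof.* Proposition 3.2 gives (1)⇒(2), and (2) contains (3) and (4).

(3)⇒(1). Suppose first that $\omega=0$. Let $N$ be the boundary of a small $n$-disc, and choose $\beta\in\Omega^{n-1}(N)$ with $\int_N\beta\ne0$. A preimage of $(0,\beta)$ would give a closed extension of $\beta$, contrary to Stokes' theorem. So $\omega\not\equiv0$ and $m\ge n+1$.

All circles are flexible, so every tangent vector of $M$ is the value of a field preserving $\omega$. The zero set of $\omega$ is invariant under the flows of these fields. It is therefore open as well as closed, and hence empty. Every germ of a curve lies on a circle. If $n\ge3$, every germ of a surface lies on a $2$-sphere, which is flexible. Proposition 3.4 now applies at every point and gives (1).

(4)⇒(1). Suppose that (1) fails, so that $n\ge2$ and $m\ge n+2$. Let $p$ have trivial stabilizer. Choose an open neighbourhood $O$ of the identity containing no nontrivial subgroup. By properness, $p$ has a neighbourhood $U$ such that $gU\cap U\ne\emptyset$ implies $g\in O$.

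Each germ in Proposition 3.4 lies on a compact connected submanifold $S\subseteq U$ on which $\mu$ is exact:

- For a curve and $n=2$, use Lemma 3.6. It applies because $(d\mu_\xi)_p=-\iota_\xi\omega_p\ne0$ for $\xi\ne0$.
- For a curve and $n\ge3$, use any circle.
- For a surface and $n\ge3$, use a copy of $\mathbb{RP}^2$, for which $H^2(S;\mathbb R)=0$. Indeed, $\mathbb{RP}^2$ embeds in $\mathbb R^m$ with a flat patch, and we transport this embedding by a chart that flattens the germ.

Take $\phi$ from Lemma 3.5. The group $G_\phi$ preserves $S$, the only component of $\mu^{-1}(\phi)$ of positive dimension. Hence $G_\phi\subseteq O$ is trivial and $\phi$ is regular. By (4), $S$ is flexible. Proposition 3.4 gives $m=n+1$, a contradiction. ∎

**Remark 3.8.** Condition (4) cannot be restricted to invariant levels. Let a circle subgroup with generator $\xi$ act by left translation on $SU(3)$, equipped with its Cartan $3$-form. The Maurer–Cartan form gives a moment map for which $\iota_\xi\mu_\xi$ is a nonzero constant [B, Section 3]. An invariant level has the form $\phi_\xi=df$ with $\underline\xi f$ constant, and this constant is zero by compactness. So all invariant level sets are empty.

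## 4 Applications and examples

We now turn to reductions at level zero, where the whole group is divided out. Throughout this section, $n\ge2$.

### 4.1 Circle reductions with prescribed defect

We begin with a first-order obstruction. For a regular datum, let $\mathcal K\subseteq\Omega^{n-1}(N)$ be the $C^\infty(N)$-module generated by the forms $j^*\iota_Z\iota_\xi\omega$, with $Z\in\mathfrak X(M)$ and $\xi\in\mathfrak g$.

**Lemma 4.1.** *If $(v,\alpha)$ is a reducible Hamiltonian pair, then $\mathcal L_{v|_N}\mathcal K\subseteq\mathcal K$.*

*Proof.* Since $\mathcal L_v\omega=0$, we have $\mathcal L_v\iota_Z\iota_\xi\omega=\iota_{[v,Z]}\iota_\xi\omega+\iota_Z\iota_{[v,\underline\xi]}\omega$. Along $N$, the field $[v,\underline\xi]$ is a combination of fundamental fields. ∎

**Example 4.2.** Let $M=S^2\times S^2\times T^{n-1}$ and $\omega=(\sigma_1+\sigma_2)\wedge dz$, where the $\sigma_i$ are area forms and $dz=dz_1\wedge\dots\wedge dz_{n-1}$. Rotation of the first sphere has moment map $h\,dz$, with $h$ the height function. The reduced space is $(S^2\times T^{n-1},\sigma_2\wedge dz)$, and $\mathcal K$ is generated by $dz$.

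For $g\in C^\infty(S^2)$ of mean zero, the field $g\,\partial_{z_1}$ is Hamiltonian on the reduced space. It preserves $\mathcal K$ only if $g=0$. So this compact example has infinite-dimensional defect.

The next construction thickens $B$ by a bundle of forms, as in the coisotropic embedding theorem of [S]. An additional factor records a map $f$ in the linear type of $\omega$.

**Theorem 4.3.** *Let $(B,\sigma)$ be pre-$n$-plectic and let $f\colon B\to\mathbb R^l$ be smooth. Let $P\subseteq\Lambda^{n-1}T^*B$ be a subbundle of positive rank such that no nonzero tangent vector contracts to zero with both $\sigma$ and $P$. Then there is an $n$-plectic manifold $M$ with a free Hamiltonian circle action for which $0$ is a regular level, $(M_0,\omega_0)=(B,\sigma)$, and the image of $r_0$ in degree $0$ is*
$$\{(w,\beta)\in\mathrm{Ham}_\infty^0(B,\sigma)\mid\mathcal L_w\Gamma(P)\subseteq\Gamma(P),\ df(w)=0\}.$$
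*If $l=0$, we may take $\dim M=\dim B+\operatorname{rank}P+1$.*

*Proof.* If $l=0$, put $k=0$ and omit $\Theta$, $\chi$ and $\lambda$ below. Otherwise choose a multiple $k$ of $n+1$ with $\binom k{n+1}\ge k^2+l$.

In $\Lambda^{n+1}(\mathbb R^k)^*$, the nondegenerate forms and the forms with $GL_k$-orbit of maximal dimension are two nonempty Zariski open sets. Take $\Theta_0$ in both, and an $l$-dimensional subspace $W$ with $W\cap\mathfrak{gl}_k\cdot\Theta_0=0$. The orbit dimension is constant near $\Theta_0$. Hence there is an open embedding $\Theta\colon\mathbb R^l\to\Theta_0+W$ whose values are nondegenerate and satisfy
$$W\cap\mathfrak{gl}_k\cdot\Theta(c)=0\qquad\text{for all }c\in\mathbb R^l.\tag{4.1}$$

Let $M=P\times S^1\times\mathbb R^k$, with coordinates $t$ and $y$ on the last two factors. Let $\kappa$ be the tautological $(n-1)$-form on $P$, and $Y$ the Euler field of $\mathbb R^k$. Put
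$$\chi=\tfrac1{n+1}\iota_Y\Theta(f),\qquad\vartheta=\chi-dt\wedge\kappa,\qquad\omega=\sigma+d\vartheta=\sigma+dt\wedge d\kappa+d\chi.$$
Here $d\chi$ is the sum of $\Theta(f)$ and terms that contain exactly $n$ factors $dy_i$ and vanish at $y=0$.

*Nondegeneracy.* Let $v=X+a\partial_t+u$ lie in the kernel of $\omega$, with $X\in TP$ and $u\in\mathbb R^k$. The $dt$-component of $\iota_v\omega$ gives $\iota_Xd\kappa=0$. For a fibre vector $b$ of $P$ we have $\iota_bd\kappa=b$, so contracting $\iota_v\omega$ with $b\neq0$ gives $a=0$.

Every term of $\iota_vd\chi$ contains some $dy_i$, so $\iota_X\sigma=0$. Contracting $\iota_Xd\kappa=0$ with fibre vectors shows that the projection of $X$ to $B$ also annihilates $P$. That projection is therefore zero, and then $X=\iota_Xd\kappa=0$. Finally $\iota_u\Theta(f)=0$, so $u=0$.

*The reduction.* The closed form
$$\lambda=\sum_{i\in\mathbb Z/k}y_i\,dy_i\wedge dy_{i+1}\wedge\dots\wedge dy_{i+n-2}$$
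vanishes exactly where $y=0$. Thus $\mu=\lambda-\kappa$ is a moment map for the rotation $\partial_t$. Its zero set is $N=B\times S^1$, and the reduced space is $(B,\sigma)$.

*The image.* Let $(v,\alpha)$ be reducible with $v_N=w$. Since $\iota_{\partial_t}\omega=d\kappa$, the module $\mathcal K$ is generated by $\pi^*\Gamma(P)$. Lemma 4.1 gives $\mathcal L_w\Gamma(P)\subseteq\Gamma(P)$.

Now evaluate $\mathcal L_v\omega=0$ at a point of $N$ on $n+1$ of the fields $\partial_{y_i}$. The result is $w(\Theta(f))\in\mathfrak{gl}_k\cdot\Theta(f)$, where the element of $\mathfrak{gl}_k$ is the $y$-derivative of the $y$-component of $v$, up to sign. Since also $w(\Theta(f))\in W$, equation (4.1) yields $df(w)=0$.

Conversely, let $(w,\beta)$ satisfy both conditions. The natural lift $\tilde w$ of $w$ to $P$ preserves $\vartheta$, commutes with $\partial_t$, and is tangent to $N$. Since $\vartheta$ vanishes at the points of $N$, the pair $(\tilde w,\beta+\iota_{\tilde w}\vartheta)$ is reducible and maps to $(w,\beta)$. ∎

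**Corollary 4.4.**

1. *Every pre-$n$-plectic manifold $(B,\sigma)$ of dimension at least $n-1$ is the zero-level reduction of two free $n$-plectic Hamiltonian circle spaces, with defects $0$ and $\mathfrak X_{\rm ham}(B,\sigma)$ respectively.*
2. *For every $m\ge n+3$ there is an $m$-dimensional free $n$-plectic Hamiltonian circle space whose zero-level reduction is $n$-plectic and has infinite-dimensional defect.*

*Proof.* For (1), take $P=\Lambda^{n-1}T^*B$, and let $f$ be constant or an embedding respectively.

For (2), take $l=0$ and $B=\mathbb R^{n-1}\times\mathbb R^{2a}$ with $a\ge1$. Put
$$\sigma=dz_1\wedge\dots\wedge dz_{n-1}\wedge\sum_idq_i\wedge dp_i,\qquad\zeta=dz_1\wedge\dots\wedge dz_{n-2}.$$
Let $P$ be spanned by $\zeta\wedge dp_1$, or by $\zeta\wedge dp_1$ and $\zeta\wedge dq_1$. Then $\dim M=n+2a+\operatorname{rank}P$ takes every value $m\ge n+3$. The Hamiltonian field $g(z_{n-1})\partial_{p_1}$ preserves $P$ only when $g$ is constant. ∎

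There are no $n$-plectic forms in dimension $n+2$, since a form of codegree one has a kernel. So part (2) covers every degree and dimension not settled by Proposition 3.2.

### 4.2 Multicotangent bundles and multiphase spaces

Let $p\colon K\to E$ be a subbundle of $\Lambda^nT^*E$ with zero section $s$ and tautological form $\theta$. We take $M=K$ and $\omega=d\theta$.

Let $\mathfrak X_K(E)$ consist of the vector fields whose flows preserve $K$. Each $w\in\mathfrak X_K(E)$ has a natural lift $\tilde w$, which preserves $\theta$ and is tangent to the zero section. Each $b\in\Gamma(K)$ defines a vertical field $\hat b$ with $\iota_{\hat b}\omega=p^*b$.

**Definition 4.5.** We call $K$ *rigid* if its fibres are spanned by decomposable forms and $\iota_X\colon K_x\to\Lambda^{n-1}T_x^*E$ has rank at least $2$ for every nonzero $X\in T_xE$.

The multicotangent bundle $\Lambda^nT^*E$ is rigid when $\dim E>n$, the rank being $\binom{\dim E-1}{n-1}$.

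Let $E\to\Sigma$ be a surjective submersion with $\dim\Sigma=n$ and fibre dimension $k\ge1$. The multiphase space $\Lambda_1^nT^*E$ consists of the forms annihilated by any two vertical vectors. In fibred coordinates it is spanned by $dx=dx^1\wedge\dots\wedge dx^n$ and the forms $dy^a\wedge\iota_{\partial_i}dx$. The rank of $\iota_X$ is $n$ for vertical $X\neq0$, and $1+k(n-1)$ otherwise. So it too is rigid.

If $k\ge2$, these two ranks differ, so $\mathfrak X_K(E)$ is the space $\mathfrak X_{\rm proj}(E)$ of fields preserving the vertical distribution. If $k=1$, then $\Lambda^n_1T^*E=\Lambda^nT^*E$.

The following lemma is known in coordinates for multiphase spaces [FPR, FS]. The intrinsic nature of the fibration goes back to Martin [Ma].

**Lemma 4.6.** *If $K$ is rigid, then $\omega$ is nondegenerate. Every Hamiltonian pair $(v,\alpha)$ satisfies $v=\tilde w-\widehat{d\beta}$, where $w=p_*v\in\mathfrak X_K(E)$, $\beta=s^*\alpha$ and $d\beta\in\Gamma(K)$.*

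*Proof.* For vertical vectors $a,a'$ and any vector $u$, we have $\iota_a\iota_{a'}\omega=0$ and $\iota_a\iota_u\omega=-p^*\iota_{p_*u}a$. Nondegeneracy follows.

Suppose $\iota_u\omega$ is decomposable. Since any two vertical vectors annihilate it, the restrictions of its factors to the fibre span at most a line. So $a\mapsto\iota_a\iota_u\omega$ has rank at most one, and rigidity gives $p_*u=0$. Conversely, the vertical space is spanned by vectors $u$ with $\iota_u\omega$ decomposable. The vertical distribution is thus determined by $\omega$, and $v$ projects to a field $w$.

The form $\mathcal L_v\theta$ is closed and is annihilated by vertical vectors, so it equals $p^*b$ for some $b\in\Omega^n(E)$. The field $\tilde w+\hat b$ on $\Lambda^nT^*E$ has the same projection as $v$ and the same effect on $\theta$. Their difference $Z$ along $K$ is therefore vertical, and Cartan's formula shows that $\iota_Zd\theta$ pulls back to zero on $K$. This forces $Z=0$.

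So $\tilde w+\hat b$ is tangent to $K$. Along the zero section this says that $b\in\Gamma(K)$, and then $w\in\mathfrak X_K(E)$. Pulling back $d\alpha=d\iota_{\tilde w}\theta-p^*b$ by $s$ gives $b=-d\beta$. ∎

Now let $\mathfrak g$ act on $E$ through $\mathfrak X_K(E)$, with no further assumption. The lifted action has the moment map $\mu_\xi=\iota_{\tilde\xi}\theta$, whose zero set
$$N=\{\eta\in K\mid\iota_\xi\eta=0\ \forall\xi\}$$
may be singular. Let $\Omega_{\rm bas}(E)$ be the complex of forms annihilated by all $\iota_\xi$ and $\mathcal L_\xi$, and put
$$\mathfrak n=\{w\in\mathfrak X_K(E)\mid[w,\underline\xi]\in\mathfrak X_{\mathfrak g}(E)\ \forall\xi\},\qquad\mathfrak n_0=\mathfrak X_K(E)\cap\mathfrak X_{\mathfrak g}(E).$$
Define a graded vector space $\mathcal C$ by
$$\mathcal C^0=\mathfrak n/\mathfrak n_0\oplus\{\beta\in\Omega^{n-1}_{\rm bas}(E)\mid d\beta\in\Gamma(K)\},\qquad\mathcal C^i=\Omega_{\rm bas}^{n-1+i}(E)\quad(i<0).$$
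Give it the unary bracket $d$ and, on elements $(w_i,\beta_i)\in\mathcal C^0$, the brackets
$$l_2=\bigl([w_1,w_2],\ \iota_{w_1}d\beta_2-\iota_{w_2}d\beta_1\bigr),\qquad l_k=\varsigma(k)\sum_{i=1}^k(-1)^i\iota_{w_k}\cdots\iota_{w_{i+1}}\iota_{w_{i-1}}\cdots\iota_{w_1}d\beta_i\quad(k\ge3).$$

**Theorem 4.7.** *Let $K$ be rigid. Then $\mathcal C$ is an $L_\infty$-algebra, and*
$$\Psi\colon\mathrm{Ham}_\infty(K,\omega)_N\to\mathcal C,\qquad[(v,\alpha)]\mapsto([p_*v],s^*\alpha),\qquad[\gamma]\mapsto s^*\gamma,$$
*is a surjective strict quasi-isomorphism. In negative degrees its kernel consists of the classes in $\Omega(K)_N$ annihilated by $s^*$. In degree $0$ it consists of the pairs $(0,d\gamma)$ with $\gamma$ such a class.*

*Proof.* *Step 1: forms.* The set $N$ is the kernel of a vector bundle map over $E$. This map has locally constant rank on an open dense set $E^\circ$, over which $N$ is a submanifold containing the zero section. Each tangent vector of that submanifold extends to a field tangent to $N$ with compact support in $p^{-1}(E^\circ)$. Hence $s^*I_\Omega(N)$ vanishes on $E^\circ$, and so on $E$. It follows that $s^*$ sends reducible forms to basic forms. Conversely, $p^*$ sends basic forms to reducible forms.

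Let $m_t$ be fibrewise multiplication by $t$, and let $\mathcal E$ be the Euler field. The operator
$$h\alpha=\int_0^1m_t^*\iota_{\mathcal E}\alpha\,\frac{dt}t$$
satisfies $dh+hd=\mathrm{id}-p^*s^*$ and $s^*h=0$. For $t>0$, the diffeomorphism $m_t$ preserves $N$ and commutes with the action. Since $I_\Omega(N)$ is defined by pointwise linear conditions, $h$ preserves both $I_\Omega(N)$ and the reducible forms.

*Step 2: lifts.* Suppose $u=\sum f_i\underline\xi_i\in\mathfrak n_0$. Then $\iota_{\tilde u}\theta=\sum f_i\mu_{\xi_i}$, and differentiating gives
$$\iota_{\tilde u}\omega=\sum f_i\,\iota_{\tilde\xi_i}\omega-\sum df_i\wedge\mu_{\xi_i}.$$
By nondegeneracy, at the points of $N$ we have
$$\tilde u=\sum f_i\tilde\xi_i,\qquad\iota_{\tilde u}\theta=0.\tag{4.2}$$

Let $w\in\mathfrak n$, so that $[w,\underline\xi]\in\mathfrak n_0$. The pair $(\tilde w,\iota_{\tilde w}\theta)$ is reducible, as observed in [BMR] for the two standard bundles. Indeed, $\mathcal L_{\tilde w}\mu_\xi=\iota_{[\tilde w,\tilde\xi]}\theta$ is a combination of the $\mu_{\xi_i}$ with smooth coefficients. The moment map therefore satisfies a linear differential equation along the flow of $\tilde w$, and this flow preserves $N$. The conditions on $[\tilde w,\tilde\xi]$ and $\mathcal L_\xi\iota_{\tilde w}\theta$ follow from (4.2), while $\iota_\xi\iota_{\tilde w}\theta=-\iota_{\tilde w}\mu_\xi$ vanishes at $N$. If $w\in\mathfrak n_0$, then (4.2) puts the pair in the vanishing ideal.

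If $\beta$ is basic and $d\beta\in\Gamma(K)$, translation by multiples of $d\beta$ preserves $N$ and commutes with the action. So $(-\widehat{d\beta},p^*\beta)$ is reducible as well.

*Step 3: $\Psi$ is well defined and surjective.* Let $(v,\alpha)$ be reducible, and put $w=p_*v$. We have $[v,\tilde\xi]=\sum F_i\tilde\xi_i$ at the points of $N$. Restricting to the zero section and projecting gives $[w,\underline\xi]=\sum(F_i\circ s)\underline\xi_i$, so $w\in\mathfrak n$. In the same way, $w\in\mathfrak n_0$ if the pair lies in the vanishing ideal. With Step 1 and Lemma 4.6, this shows that $\Psi$ is well defined. Steps 1 and 2 show that it is onto.

*Step 4: the kernel.* Let $(v,\alpha)$ be reducible, with $w=p_*v$ and $\beta=s^*\alpha$. The form $\alpha'=\alpha-\iota_{\tilde w}\theta-p^*\beta$ is closed and reducible, and $s^*\alpha'=0$. Therefore
$$(v,\alpha)=(\tilde w,\iota_{\tilde w}\theta)+(-\widehat{d\beta},p^*\beta)+(0,d\gamma),\qquad\gamma=h\alpha',\tag{4.3}$$
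where $\gamma$ is reducible and $s^*\gamma=0$. Together with Step 2, this gives the stated kernel.

Its elements of degree $0$ are boundaries. In negative degrees, a reducible $\gamma$ with $s^*\gamma=0$ and $d\gamma\in I_\Omega(N)$ is congruent to $dh\gamma$ modulo $I_\Omega(N)$. So the kernel is acyclic.

*Step 5: brackets.* Expand $s^*\iota_{v_k}\cdots\iota_{v_1}\omega$ with $v_i=\tilde w_i-\widehat{d\beta_i}$. The term with no vertical field vanishes because $s^*\omega=0$. Terms with two or more vertical fields vanish too. The remaining terms give the sum in the formula for $l_k$. Thus the surjection $\Psi$ intertwines the brackets, and $\mathcal C$ inherits the $L_\infty$-identities. ∎

### 4.3 The defect of a free action

Let a connected Lie group $G$ of positive dimension act freely and properly on $E$, and put $Q=E/G$. When $\dim Q=n$, let $\mathcal B(Q)$ be the space of smooth maps $\Lambda^nT^*Q\to\Lambda^{n-1}T^*Q$ over $Q$, modulo the fibrewise affine maps. It is infinite-dimensional.

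**Theorem 4.8.**

1. *Let $M=\Lambda^nT^*E$ with $\dim E>n$. Then $M_0=\Lambda^nT^*Q$. The defect is $\mathcal B(Q)$ if $\dim Q=n$, and zero otherwise.*
2. *Let $M=\Lambda_1^nT^*E$, with $G$ acting along the fibres of $E\to\Sigma$. Then $M_0=\Lambda_1^nT^*Q$. The defect is $\mathcal B(Q)$ if $\dim Q=n$, it is $\mathfrak X(Q)/\mathfrak X_{\rm proj}(Q)$ if $\dim Q=n+1$, and it is zero if $\dim Q\ge n+2$.*

*Proof.* The forms in $N$ are the pullbacks of forms in the stated bundle $K'$ over $Q$. This identifies $N/G$ with $K'$, compatibly with the tautological forms.

By (4.3), the image of $r_0$ consists of the pairs (4.3) on $K'$ in which $d\beta\in\Gamma(K')$, the form $\gamma$ is arbitrary, and $w$ lies in the projection $\mathfrak l\subseteq\mathfrak X(Q)$ of $\mathfrak n$. Invariant lifts through a principal connection show that $\mathfrak l=\mathfrak X(Q)$ in case (1). In case (2) they show that $\mathfrak l=\mathfrak X_{\rm proj}(Q)$, which is all of $\mathfrak X(Q)$ when $\dim Q=n$.

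If $\dim Q>n$, then $K'$ is rigid. By (4.3) with $\mathfrak g=0$, the defect is $\mathfrak X_{K'}(Q)/\mathfrak l$. The description of $\mathfrak X_{K'}(Q)$ after Definition 4.5 gives the stated values.

If $\dim Q<n$, then $M_0=Q$ and $\omega_0=0$, and every pair $(w,\beta)$ lies in the image.

If $\dim Q=n$, then $K'$ is a line bundle and $\omega_0$ is a volume form. Hamiltonian pairs correspond bijectively to arbitrary $(n-1)$-forms $\alpha$ on $K'$. Call a form *semibasic* if vertical vectors annihilate it. Modulo exact forms, $\alpha$ equals $hd\alpha+p^*s^*\alpha$. This form is semibasic, because $\mathcal E$ annihilates it and spans the vertical line off the zero section. An exact semibasic form is pulled back from $Q$.

The defect is therefore the space of semibasic $(n-1)$-forms modulo the forms $\iota_{\tilde w}\theta+p^*\beta$. The former are the maps $\Lambda^nT^*Q\to\Lambda^{n-1}T^*Q$ over $Q$, and the latter are exactly the fibrewise affine ones. ∎

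### 4.4 Scalar fields

**Example 4.9.** A nowhere vanishing complex scalar field with its phase symmetry has $E=\Sigma\times\mathbb C^*$ and $Q=\Sigma\times\mathbb R_{>0}$. Both $M$ and $M_0$ are multisymplectic. Nevertheless, the defect is the infinite-dimensional space $\mathfrak X(Q)/\mathfrak X_{\rm proj}(Q)$.

**Example 4.10.** We complete the singular example begun in [BMR]. Here $n=2$, $E=\mathbb R^2\times\mathbb R$ has coordinates $(x^1,x^2,q)$, and $\underline\xi=q^2\partial_q$.

A field $w=w^1\partial_1+w^2\partial_2+w^q\partial_q$ lies in $\mathfrak n$ exactly when $\partial_qw^1=\partial_qw^2=0$ and $q$ divides $w^q$. The basic forms are the pullbacks from $\mathbb R^2$. By Theorem 4.7, the reduced algebra is quasi-isomorphic to
$$C^\infty(\mathbb R^2)\xrightarrow{\ (0,d)\ }\bigl(\mathfrak X(\mathbb R^2)\ltimes C^\infty(\mathbb R^2)\,q\partial_q\bigr)\oplus\Omega^1(\mathbb R^2),$$
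with the brackets of $\mathcal C$.

## 5 Outlook

Theorem 3.7 decides when the defect vanishes for all reductions of a given manifold or moment map. It does not give a formula for a single arbitrary reduction. Corollary 4.4 shows that no such formula can depend only on the group and the reduced space. It would be useful to know for which classes of forms the obstruction of Lemma 4.1 is the only local one.

Theorems 4.7 and 4.8 concern the zero level, where fibrewise dilation preserves the constraint set. At other levels this symmetry is generally lost. We have not computed the defect there.
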